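\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\BMO}{\mathrm{BMO}^{-1}}

\begin{document}
\title[Hall-MHD equations with large discontinuities]{Hall-MHD equations with current sheets and flux tubes of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
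We prove that the three-dimensional viscous and resistive Hall-MHD equations are well-posed for a class of bounded magnetic fields with discontinuities of arbitrary size. At each small scale, the initial field is only required to be weakly close either to a function of one variable or to a field of constant direction. This covers jumps across $C^1$ surfaces, as well as fields with continuous direction and merely measurable intensity. The solution is smooth for positive times. It is global if the condition holds at all scales and the data are small in $\mathrm{BMO}^{-1}$. We also obtain the global stability in $L^\infty$ of planar current sheets of any strength for electron MHD, and a continuation criterion in terms of the direction of the magnetic field.
\end{abstract}

\maketitle

\section*{Introduction}

We study the Cauchy problem in $\R^3$ for the incompressible Hall-magnetohydrodynamic (Hall-MHD) equations
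\begin{equation}\label{hall}
\begin{cases}
\partial_t u+\div(u\otimes u-B\otimes B)-\nu\Delta u+\nabla P=0,\\
\partial_t B+\curl\bigl((\curl B)\times B\bigr)-\Delta B=\curl(u\times B),\\
\div u=\div B=0,
\end{cases}
\end{equation}
with data $(u_0,B_0)$ at time $t=0$. Here $u$ is the velocity of a plasma, $B$ is the magnetic field and $P$ is the total pressure. Units have been chosen so that the resistivity and the Hall coefficient are equal to $1$, and the viscosity $\nu>0$ is arbitrary. When the motion of the ions is neglected, one is left with the electron MHD equations
\begin{equation}\label{emhd}
\partial_t B+\curl\bigl((\curl B)\times B\bigr)-\Delta B=0,\qquad \div B=0.
\end{equation}
Both systems are standard models of magnetic reconnection \cite{GEM}. The basic configuration there is the \emph{current sheet}, a thin layer across which $B$ changes by an amount comparable to its size. In the limit of zero thickness, it is a jump of $B_0$ across a surface.

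\smallbreak
The mathematical theory starts with the works of Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} and of Chae, Degond and Liu \cite{CDL}. They provide global weak solutions of finite energy, and local smooth solutions for data in $H^s$ with $s>5/2$. Resistivity is essential: without it, Jeong and Oh \cite{JO} proved ill-posedness near certain sheared magnetic fields.

The natural level of regularity is dictated by the second equation of \eqref{hall}, which is invariant under
\begin{equation}\label{scaling}
(u,B)(x,t)\mapsto(\lambda u,B)(\lambda x,\lambda^2t),\qquad\lambda>0.
\end{equation}
Thus the space $\BMO$ of Koch and Tataru \cite{KT} is critical for $u_0$, and $L^\infty$ is critical for $B_0$. In contrast with classical MHD, a jump of $B_0$ does not become small when one zooms in on it. Moreover, $B$ is a coefficient of the highest order part of the system. The following results are available at the critical level.
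\begin{itemize}
\item Danchin and Tan \cite{DT1} proved global well-posedness when $u_0$, $B_0$ and $\curl B_0$ are small in $\dot B^{3/p-1}_{p,1}$, $p<\infty$. This was extended by Liu and Tan \cite{LT}, and to Besov--Morrey spaces by Ferreira and da Silva \cite{FS}. In these statements $B_0$ is continuous.
\item In the $L^2$ framework, Danchin and Tan \cite{DT1,DT2} treated small data in $\dot B^{1/2}_{2,r}$ and $\dot H^{1/2}$, and Zhang \cite{Zhang} obtained local solutions for large $B_0\in H^{3/2}$. Such fields may be unbounded, but they cannot jump across a surface.
\item Fujii \cite{Fujii} constructed global solutions for data in $\dot B^{3/p-1}_{p,\infty}\times(\dot B^{3/p-1}_{p,\infty}\cap L^\infty)$, $3<p<\infty$, that are small in $\dot B^{-1}_{\infty,\infty}\times(\dot B^{-1}_{\infty,\infty}\cap\dot B^0_{\infty,\infty})$. Jumps are then allowed, provided they are small. The general theory of Koch and Lamm \cite{KL} for quasilinear parabolic systems has the same limitation, since it requires small local oscillation.
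\end{itemize}
Outside of symmetry classes, we know of no result that produces a smooth solution from a large jump of $B_0$, even for a short time. The purpose of this paper is to do so, for current sheets of any strength along arbitrary closed $C^1$ surfaces, and for flux tubes of any intensity and with arbitrary measurable cross-section.

\section{The main results}

We denote by $D(x,r)$ the open ball of center $x$ and radius $r$, and we put $D:=D(0,1)$. Our magnetic fields are modeled on the following ones.

\begin{defin}
A bounded divergence-free field $b$ on $\R^3$ is \emph{parallel} if there is a unit vector $e$ such that either $(e\times\nabla)b=0$, that is, $b$ depends only on $x\cdot e$, or $e\times b=0$.
\end{defin}

For a distribution $f$ on $D$, let $\|f\|_*$ be the supremum of $|\langle f,\varphi\rangle|$ over all $\varphi\in C_c^\infty(D)$ with $\|\nabla^2\varphi\|_{L^\infty}\le1$. We measure how far a field is from being parallel at small scales as follows.

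\begin{defin}
For bounded fields $b$, $B_0$ and for $R\in(0,\infty]$, we set
$$
\beta(b):=\min_{|e|=1}\min\bigl\{\|(e\times\nabla)b\|_*,\ \|e\times b\|_*\bigr\},\qquad
[B_0]_R:=\sup_{x\in\R^3,\ 0<r\le R}\beta\bigl(B_0(x+r\,\cdot)\bigr).
$$
\end{defin}

Both the vector $e$ and the choice between the two alternatives may depend on the point and on the scale. For the velocity, we use the norms of \cite{KT}:
\begin{align*}
\|u_0\|_{\BMO_R}&:=\sup_{x,\ r\le R}\Bigl(\frac1{r^3}\int_0^{r^2}\!\!\int_{D(x,r)}|e^{t\Delta}u_0|^2\,dy\,dt\Bigr)^{\frac12},\qquad \BMO:=\BMO_\infty,\\
\|u\|_{X_T}&:=\sup_{0<t<T}t^{\frac12}\|u(t)\|_{L^\infty}+\sup_{x,\ r^2<T}\Bigl(\frac1{r^3}\int_0^{r^2}\!\!\int_{D(x,r)}|u|^2\,dy\,dt\Bigr)^{\frac12}.
\end{align*}
Let $\mathbb P$ be the Leray projector, and let
$$\cN(v,w)(t):=-\int_0^te^{\nu(t-s)\Delta}\mathbb P\div(v\otimes w)\,ds.$$
Since the Hall term is equal to $\curl\div(B\otimes B)$, solutions can be defined without any regularity of $B$.

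\begin{defin}
A \emph{solution} of \eqref{hall} on $(0,T)$ is a pair $(u,B)\in X_T\times L^\infty(\R^3\times(0,T))$ such that
\begin{gather}
u=e^{\nu t\Delta}u_0+\cN(u,u)-\cN(B,B),\label{mildu}\\
B=e^{t\Delta}B_0+\curl A,\qquad A(t):=\int_0^te^{(t-s)\Delta}\bigl(u\times B-\div(B\otimes B)\bigr)\,ds.\label{mildB}
\end{gather}
A solution of \eqref{emhd} is a bounded field that satisfies \eqref{mildB} with $u=0$. A \emph{classical solution} on $[0,T^*)$ is a solution that is bounded, with all its derivatives, on $\R^3\times[0,T]$ for each $T<T^*$.
\end{defin}

Our solutions are in general not close to $e^{t\Delta}B_0$. They are close to another explicit field, which is obtained by freezing the coefficient of the Hall term. For $c\in\R^3$, let $S_c(t)$ be the semigroup of the constant coefficient system $\partial_tF=\Delta F-(c\cdot\nabla)\curl F$. We set
\begin{equation}\label{approx}
\begin{gathered}
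A_c(t):=-\int_0^te^{(t-s)\Delta}(c\cdot\nabla)S_c(s)B_0\,ds,\\
\bar A(x,t):=A_c(x,t)\big|_{c=e^{t\Delta}B_0(x)},\qquad \bar B:=e^{t\Delta}B_0+\curl\bar A.
\end{gathered}
\end{equation}

We can now state our main theorem.

\begin{theorem}\label{th:hall}
For every $M>0$ there exist $\kappa,\eps\in(0,1)$, depending only on $M$ and $\nu$, such that the following holds for all divergence-free data with $\|B_0\|_{L^\infty}\le M$.
\begin{enumerate}
\item If, for some $R\in(0,1]$,
\begin{equation}\label{hyploc}
[B_0]_R+\|u_0\|_{\BMO_R}\le\eps,
\end{equation}
then \eqref{hall} has a solution on $(0,T)$ with $T=\eps^2R^2$. It is smooth for $t>0$ and satisfies
\begin{equation}\label{bound}
\|u\|_{X_T}+\|B-\bar B\|_{L^\infty(\R^3\times(0,T))}\le\kappa/2.
\end{equation}
\item The same is true with $R=T=\infty$ if
\begin{equation}\label{hypglob}
[B_0]_\infty+\|u_0\|_{\BMO}+\|B_0\|_{\BMO}\le\eps.
\end{equation}
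\item In both cases, for each $T'\le T$, it is the only solution on $(0,T')$ such that
\begin{equation}\label{class}
\|u\|_{X_{T'}}+\|B-\bar B\|_{L^\infty(\R^3\times(0,T'))}\le\kappa.
\end{equation}
\item Let $(u_0^n,B_0^n)$ and $(u_0,B_0)$ satisfy the above assumptions with the same $M$ and $R$. If $u_0^n\to u_0$ in $\BMO_R$ and $B_0^n\rightharpoonup B_0$ weakly-$*$ in $L^\infty$, then the solutions converge locally uniformly in $\R^3\times(0,T)$.
\end{enumerate}
\end{theorem}

For the following data, condition \eqref{hyploc} is only a restriction on $R$ (see Proposition \ref{p:examples} in the Appendix).

\begin{cor}\label{c:sheets}
Let $u_0\in L^3+L^\infty$ and $B_0\in L^\infty$ be divergence-free and of arbitrary size. Assume one of the following:
\begin{enumerate}
\item[(a)] $B_0$ is uniformly continuous on $\Omega$ and on $\R^3\setminus\overline\Omega$, for some bounded open set $\Omega$ of class $C^1$;
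\item[(b)] $|B_0(x)\times B_0(y)|\le\omega(|x-y|)$ for some modulus of continuity $\omega$.
\end{enumerate}
Then \eqref{hyploc} holds for small $R$. Hence \eqref{hall} has a local solution that is smooth for $t>0$ and unique in the class \eqref{class}.
\end{cor}

Case (a) includes current-vortex sheets, with no stability condition on the jumps. Case (b) includes all divergence-free fields $\theta b$, where $b$ is bounded and uniformly continuous and $\theta$ is any bounded measurable function. If $b$ is a fixed bounded Lipschitz field and $|\theta|\le1$, then the smallness required of $B_0$ in \eqref{hypglob} holds as soon as $\{\theta\ne0\}$ has small measure. Thin flux tubes of any given intensity thus generate global smooth solutions.

\smallbreak
If $B_0=b$ is parallel, then $\bar B$ is an exact solution of \eqref{emhd} (Lemma \ref{l:parallel}). We call it the \emph{parallel flow} issued from $b$, and denote it by $F$. For instance, identify $\R^3$ with $\mathbb C\times\R$ and let $b=(b_\pm,\gamma)$ for $\pm x_3>0$. Then
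$$
F=\biggl(\frac{b_++b_-}2+\frac{b_+-b_-}2\operatorname{erf}\frac{x_3}{2\sqrt{(1-i\gamma)t}},\ \gamma\biggr).
$$
Our second theorem shows that all parallel flows are globally stable under three-dimensional perturbations.

\begin{theorem}\label{th:emhd}
For every $M>0$ there exist $\kappa,\eps,C>0$ with the following property. Let $B_0$ be divergence-free, with $\|B_0\|_{L^\infty}\le M$ and $[B_0]_R\le\eps$ for some $R\in(0,\infty]$. Then conclusions (1), (3) and (4) of Theorem \ref{th:hall} hold for \eqref{emhd}, with $u=0$ and $T=\eps^2R^2$.

If $R=\infty$, and if $F$ is the flow issued from a parallel field $b$ with $\|b\|_{L^\infty}\le M$, then
\begin{equation}\label{stab}
\sup_{t>0}\|B(t)-F(t)\|_{L^\infty}\le C\|B_0-b\|_{L^\infty}.
\end{equation}
If, in addition, $\sup_xr^{-3}\int_{D(x,r)}|B_0-b|\to0$ as $r\to\infty$, then $\|B(t)-F(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

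The condition $[B_0]_\infty\le\eps$ is satisfied whenever $\|B_0-b\|_{L^\infty}$ is small enough.

\smallbreak
The continuation criteria of \cite{CL,DO} require time integrability of derivatives of $B$. Theorem \ref{th:hall} yields a geometric one, analogous to those of Constantin--Fefferman \cite{CF} and Giga--Miura \cite{GM} on the direction of the vorticity.

\begin{cor}\label{c:cont}
Let $(u,B)$ be a classical solution of \eqref{hall} on $[0,T^*)$, $T^*<\infty$, such that $u\in L^p(0,T^*;L^q)$ with $2/p+3/q=1$ and $q>3$. Assume that $B$ is bounded on $\R^3\times[0,T^*)$ and that $|B(x,t)\times B(y,t)|\le\omega(|x-y|)$ for a modulus of continuity $\omega$ independent of $t$. Then the solution extends smoothly beyond $T^*$.
\end{cor}

\begin{rem}
We do not claim uniqueness among all weak solutions, and our value of $\eps$ is not explicit. However, the class \eqref{class} is canonical. Our solution agrees with the classical one whenever the latter exists and, for the data of Corollary \ref{c:sheets}, it is the limit of the solutions issued from mollified data. Both facts are proved at the end of Section \ref{s:proof}.
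\end{rem}

Let us explain the proof. Near a jump of size $M$ one has $|\nabla B|\simeq Mt^{-1/2}$. The energy estimate for the linearized equation therefore allows a growth of order $(t/s)^{CM^2}$ between the times $s$ and $t$, which is useless as $s\to0$. We work instead with the vector potential $A$. It is of size $t^{1/2}$, so that any growth exponent below $1/2$ is acceptable. There are three steps.
\begin{enumerate}
\item[1.] At every point and scale, $\bar B$ is close to a parallel flow, and hence almost solves \eqref{emhd}.
\item[2.] Around a parallel flow, the linearized equation for the potential has growth exponent \emph{zero}, whatever the value of $M$. Indeed, the Hall term enters the energy balance only through the derivative along the field lines. As a result, each frequency in the invariant directions is amplified by a bounded factor before it is damped.
\item[3.] These two facts give a scale-invariant maximal regularity estimate around $\bar B$, which allows for a fixed point argument.
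\end{enumerate}

Several ideas are borrowed. Perturbing large exact solutions in critical spaces is the strategy of Gallagher and Gallay \cite{GG} for point vortices, and of Bedrossian, Germain and Harrop-Griffiths \cite{BGH} for vortex filaments; the latter authors also use the Fourier transform in the invariant direction. The role of a threshold for the linearized growth was identified by Jia and \v Sver\'ak \cite{JS}. The first alternative in the definition of $\beta$ is akin to the conditions on coefficients in the linear theory of Krylov \cite{Krylov} and of Dong and Kim \cite{DK1}. Our norms are variants of those of \cite{KL}. In the uniqueness proof, a highest order term with a small and merely bounded coefficient is absorbed in a tent space norm, as Danchin and Vasilyev \cite{DV} do for the density of an inhomogeneous fluid.

\smallbreak
From now on $M$ is fixed, and all initial magnetic fields are divergence-free and bounded by $M$. The constants denoted by $C$ or implicit in $\lesssim$ depend only on $M$, $\nu$ and orders of differentiation. Any further dependence is shown by a subscript.

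\section{The key inequalities}

The first three parts of this section carry out the three steps above. The last one contains the bilinear estimates needed for the coupling with the velocity.

\subsection{The approximate solution}

Let $\Omega_c(\xi)$ be the skew-symmetric matrix $v\mapsto(c\cdot\xi)\,\xi\times v$. The symbol of $S_c(t)$ is $e^{-t|\xi|^2}e^{t\Omega_c(\xi)}$, so that
\begin{equation}\label{kernel}
A_c(x,t)=\sqrt t\int K_c(y)B_0(x-\sqrt t\,y)\,dy,\qquad
\widehat K_c(\xi)=-i(c\cdot\xi)e^{-|\xi|^2}\int_0^1e^{s\Omega_c(\xi)}ds.
\end{equation}
The map $c\mapsto K_c$ is smooth with values in the Schwartz class. We denote the error in the equation for the potential by
$$\Gamma:=\partial_t\bar A-\Delta\bar A+\div(\bar B\otimes\bar B).$$
By \eqref{kernel}, replacing $B_0$ with $B_0(x_0+r\,\cdot)$ changes $(\bar A,\bar B,\Gamma)$ into
\begin{equation}\label{cov}
(r^{-1}\bar A,\ \bar B,\ r\Gamma)(x_0+rx,r^2t).
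\end{equation}

\begin{lemma}\label{l:approx}
The following properties hold.
\begin{enumerate}
\item[(a)] For all $j,k\ge0$, we have $t^{-1/2}|\partial_t^j\nabla^k\bar A|+|\partial_t^j\nabla^k\bar B|\lesssim t^{-j-k/2}$.
\item[(b)] The map $B_0\mapsto(\bar B,t^{1/2}\Gamma)$ is Lipschitz for the $L^\infty$ norms.
\item[(c)] If $B_0^n\rightharpoonup B_0$ weakly-$*$, then $(\bar B^n,\Gamma^n)\to(\bar B,\Gamma)$ locally uniformly in $\R^3\times(0,\infty)$.
\item[(d)] We have $|\bar B|\lesssim t^{-1/2}\|B_0\|_{\BMO}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain rule, the value at $(x,t)=(0,1)$ of any derivative of $\bar A$ or $\bar B$ is a polynomial, without constant term, in finitely many quantities $\langle B_0,\varphi_c\rangle$. Here $\varphi_c$ is a Schwartz function that depends smoothly on $c$, and $c=e^{\Delta}B_0(0)$ satisfies $|c|\le M$. These quantities are bounded, Lipschitz and weakly-$*$ sequentially continuous functions of $B_0$. They are also $O(\|B_0\|_{\BMO})$, because $\BMO\hookrightarrow\dot B^{-1}_{\infty,\infty}$. In view of \eqref{cov}, this gives (a), (b), (d) and the pointwise convergence in (c). The convergence is locally uniform by (a).
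\end{proof}

\begin{lemma}\label{l:parallel}
Let $B_0=b$ be parallel and let $F:=\bar B$. There exist a subspace $V\neq\{0\}$ of $\R^3$ and a vector $c_0$ such that $F$ is invariant under translations by $V$, and $F-c_0$ takes its values in $V$. Moreover, $\Gamma=0$.
\end{lemma}

\begin{proof}
If $b$ depends only on $x\cdot e$, then $b\cdot e$ is constant since $\div b=0$. We take $V=e^\perp$ and $c_0=(b\cdot e)e$. If $e\times b=0$, then $\div b=0$ means that $e\cdot\nabla b=0$. We take $V=\R e$ and $c_0=0$.

In both cases, $b$ is $V$-invariant and $e^{t\Delta}b$ takes its values in $c_0+V$. For $c\in c_0+V$, the operators $c\cdot\nabla$ and $c_0\cdot\nabla$ agree on $V$-invariant fields. Hence $S_c(t)b=S_{c_0}(t)b$ and $A_c=A_{c_0}$. It follows that $\bar A=A_{c_0}$ and, by Duhamel's formula, that $F=S_{c_0}(t)b$.

In the first case $\curl A_{c_0}$ is orthogonal to $e$, and in the second case $A_{c_0}=0$. Thus $F-c_0\in V$. Finally, $\Gamma=(F-c_0)\cdot\nabla F=0$.
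\end{proof}

\begin{lemma}\label{l:compact}
For all $\delta,\sigma\in(0,1)$ there is $\eps>0$ with the following property. If $[B_0]_R\le\eps$, then for all $x_0\in\R^3$ and $0<r\le\eps R$ we have $r|\Gamma(x_0,r^2)|\le\delta$, and there is a parallel flow $F$ such that
\begin{equation}\label{close}
|\bar B(x_0+rx,r^2t)-F(x,t)|\le\delta e^{|x|/2}\qquad\text{on }\R^3\times[\sigma,1].
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, by \eqref{cov}, there are fields $b_n$ with $[b_n]_n\le1/n$ for which the conclusion fails at $x_0=0$, $r=1$. We may assume that $b_n\rightharpoonup b$ weakly-$*$.

Fix an integer $L\ge1$. We have $\beta(b_n(L\,\cdot))\to0$. Along a subsequence, the minimizing unit vectors converge to some $e_L$, and the same alternative occurs. Hence $(e_L\times\nabla)b=0$ on $D(0,L)$, or $e_L\times b=0$ on $D(0,L)$. A second extraction, as $L\to\infty$, shows that $b$ is parallel.

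Let $F$ be the flow issued from $b$. By Lemmas \ref{l:approx}(c) and \ref{l:parallel}, we have $\Gamma^n(0,1)\to0$, and $\bar B^n\to F$ locally uniformly. As $\bar B^n-F$ is uniformly bounded, \eqref{close} holds for large $n$. This is a contradiction.
\end{proof}

\subsection{Energy estimates around a parallel flow}

The linearization at a field $G$ of the equation for the potential is
$$\cL_Ga:=\partial_ta-\Delta a+\div(G\otimes\curl a+\curl a\otimes G).$$
Everything rests on the following identity.

\begin{lemma}\label{l:form}
Let $G\in W^{1,\infty}(\R^3;\R^3)$, $v\in H^1(\R^3;\R^3)$ and $h:=\curl v$. Then
$$\int(G\otimes h+h\otimes G):\nabla v\,dx=2q_G(v),\qquad\text{where }\ q_G(v):=\int h\cdot(G\cdot\nabla v)\,dx,$$
and $|q_G(v)|\lesssim\|\nabla G\|_{L^\infty}\|v\|_{L^2}\|\nabla v\|_{L^2}$. In particular, $q_G=0$ if $G$ is constant.
\end{lemma}

\begin{proof}
With summation over repeated indices, the first integrand is $G_ih_j(\partial_iv_j+\partial_jv_i)$. The identity follows from $G_ih_j(\partial_iv_j-\partial_jv_i)=G\cdot(h\times h)=0$.

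For the estimate we may take $v\in C_c^\infty$. We have $q_G(v)=\int v\cdot\curl(G\cdot\nabla v)$, and $\curl(G\cdot\nabla v)=G\cdot\nabla h+\nabla G_i\times\partial_iv$. Integrating by parts once more gives
$$2q_G(v)=\int v\cdot\bigl(\nabla G_i\times\partial_iv-(\div G)h\bigr)\,dx,$$
whence the bound.
\end{proof}

Let $\sigma\in(0,1)$, assume that $|G|+t^{1/2}|\nabla G|\lesssim1$, and consider the problem
\begin{equation}\label{linpb}
\cL_Ga=f+\div g\quad\text{in }\R^3\times(\sigma,1),\qquad a(\sigma)=\phi.
\end{equation}
Let $\psi$ be a $1$-Lipschitz function on $\R^3$. The equation for $v=e^\psi a$ is obtained by replacing $\nabla$ with $\nabla-\nabla\psi$. Its bilinear form is bounded on $H^1$ and, by Lemma \ref{l:form}, its value at $(v,v)$ is at least
\begin{equation}\label{garding}
\|\nabla v\|_{L^2}^2-2q_G(v)-C\|v\|_{L^2}\bigl(\|v\|_{L^2}+\|\nabla v\|_{L^2}\bigr).
\end{equation}
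Thus it satisfies G\aa rding's inequality. By the theorem of J.-L. Lions \cite[Chap.~3]{LM}, problem \eqref{linpb} has a unique solution such that $e^\psi a\in C([\sigma,1];L^2)\cap L^2(\sigma,1;H^1)$, and
\begin{equation}\label{lions}
\|e^\psi a\|_{L^\infty_tL^2_x}+\|e^\psi\nabla a\|_{L^2_{t,x}}\le C_\sigma\bigl(\|e^\psi\phi\|_{L^2}+\|e^\psi(f,g)\|_{L^2_{t,x}}\bigr),
\end{equation}
whenever the right-hand side is finite. The solution does not depend on $\psi$, since all these classes are contained in the one that corresponds to $\psi=-|x|$.

For a parallel flow, the constant does not deteriorate as $\sigma\to0$.

\begin{lemma}\label{l:uniform}
Let $F$ be a parallel flow and $\phi\in L^\infty$. Let $a$ solve \eqref{linpb} with $G=F$ and $f=g=0$. Then, with a constant independent of $\sigma$,
$$\sup_{\sigma\le t\le1}\|a(t)\|_{L^2(D(0,2))}\lesssim\|\phi\|_{L^\infty}.$$
\end{lemma}

\begin{proof}
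Assume first that $\phi$ has compact support. Let $|\zeta|\le1$ and $v:=e^{\zeta\cdot x}a$. Take $V$ and $c_0$ from Lemma \ref{l:parallel}, and let $\pi$ be the orthogonal projection onto $V$. For $k\in\Z$, let $v_k$ be the part of $v$ with frequencies in $\{2^k\le|\pi\xi|<2^{k+1}\}$. This is an orthogonal decomposition into real fields. The coefficients of the equation for $v$ are $V$-invariant, so each $v_k$ solves the same equation.

We bound $q_F(v_k)$ in two ways. First, $q_F=q_{F-c_0}$, and $(F-c_0)\cdot\nabla$ only involves derivatives along $V$. Second, we may use Lemma \ref{l:form} and $|\nabla F|\lesssim t^{-1/2}$. Hence
$$|q_F(v_k)|\lesssim\min(2^k,t^{-1/2})\,\|v_k\|_{L^2}\|\nabla v_k\|_{L^2}.$$
From \eqref{garding}, Young's inequality and $\|\nabla v_k\|_{L^2}\ge2^k\|v_k\|_{L^2}$, we obtain a constant $C_1$, depending only on $M$, such that
$$\frac d{dt}\|v_k\|_{L^2}^2\le\Bigl(C_1+C_1\min(4^k,t^{-1})-4^k\Bigr)\|v_k\|_{L^2}^2.$$
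The function $C_1\min(4^k,t^{-1})-4^k$ is at most $C_14^k$, and it is nonpositive for $t\ge C_14^{-k}$. Its integral over any interval of positive times is thus at most $C_1^2$. Gronwall's lemma and summation over $k$ give
\begin{equation}\label{davies}
\|e^{\zeta\cdot x}a(t)\|_{L^2}^2\le e^{C_1+C_1^2}\|e^{\zeta\cdot x}\phi\|_{L^2}^2,\qquad\sigma\le t\le1.
\end{equation}

We conclude by Davies' argument \cite{Davies}. Write a general $\phi\in L^\infty$ as $\sum_{j\in\Z^3}\phi_j$, where $\phi_j$ is its restriction to $j+[0,1)^3$. By \eqref{lions} with $\psi=-|x|$, the solution $a$ is the sum of the corresponding solutions $a_j$. Applying \eqref{davies} with $\zeta=-j/|j|$ (and $\zeta=0$ if $j=0$) yields $\|a_j(t)\|_{L^2(D(0,2))}\lesssim e^{-|j|}\|\phi\|_{L^\infty}$, which is summable.
\end{proof}

\subsection{Maximal regularity in a tent space}

For $T\in(0,\infty]$, we set
\begin{align*}
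\|f\|_{Z_T}&:=\sup_{x,\ r^2<T}\Bigl(\frac1{r^5}\int_0^{r^2}\!\!\int_{D(x,r)}|f|^6\,dy\,dt\Bigr)^{\frac16},\\
\|v\|_{W_T}&:=\sup_{0<t<T}\bigl(\|v(t)\|_{L^\infty}+t^{\frac1{12}}\|v(t)\|_{\dot C^{1/6}}\bigr),\\
\|a\|_{E_T}&:=\|t^{-\frac12}a\|_{L^\infty}+\|\nabla a\|_{W_T}+\|t^{\frac12}\nabla^2a\|_{Z_T}.
\end{align*}
Restricting the time integral to $(r^2/2,r^2)$ gives an equivalent norm on $Z_T$, as one sees by splitting $(0,r^2)$ dyadically.

We need the classical interior estimates for parabolic systems. The second order part of $\cL_G$ has symbol $|\xi|^2\mathrm{Id}-\Omega_G(\xi)$. It therefore satisfies the Legendre--Hadamard condition with constant $1$, whatever the size of $G$. Put $Q:=D\times(\frac12,1)$ and $Q':=D(0,2)\times(\frac14,1)$. Suppose that $G$ obeys the bounds of Lemma \ref{l:approx}(a) for $\bar B$, that $a,\nabla a\in L^2(Q')$, and that $\cL_Ga=f+\div g$ in $Q'$. Then the $L^p$ theory (see \cite{Sol,DK2}) and the parabolic Sobolev embedding with $p=6>5$ give
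\begin{equation}\label{int1}
\|a\|_{L^\infty(Q)}+\|\nabla a\|_{L^6(Q)}\lesssim\|a\|_{L^2(Q')}+\|(f,g)\|_{L^6(Q')}
\end{equation}
and, when $g=0$,
\begin{equation}\label{int2}
\|\nabla a\|_{C^{1/6,1/12}_{x,t}(Q)}+\|\nabla^2a\|_{L^6(Q)}\lesssim\|a\|_{L^2(Q')}+\|f\|_{L^6(Q')}.
\end{equation}

\begin{prop}\label{p:linear}
There is $\eps_1>0$ such that the following holds on $\R^3\times(0,T)$ whenever $[B_0]_R\le\eps_1$ and $T\le\eps_1^2R^2$.
\begin{enumerate}
\item[(a)] If $t^{-1/2}a\in L^\infty$, $\nabla a\in Z_T$ and $\cL_{\bar B}a=f+\div g$, then
$$\|t^{-\frac12}a\|_{L^\infty}+\|\nabla a\|_{Z_T}\lesssim\|t^{\frac12}f\|_{Z_T}+\|g\|_{Z_T}.$$
\item[(b)] If $t^{1/2}f\in Z_T$, then the equation $\cL_{\bar B}a=f$ has a unique solution in $E_T$, and $\|a\|_{E_T}\lesssim\|t^{1/2}f\|_{Z_T}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eps_1$ be given by Lemma \ref{l:compact}, for some $\sigma<1/4$ and $\delta<1$ to be chosen. The quantities
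$$\mu:=\|t^{-\frac12}a\|_{L^\infty}\qquad\text{and}\qquad\Sigma:=\|t^{\frac12}f\|_{Z_T}+\|g\|_{Z_T}$$
are invariant under the rescaling $(a,f,g)\mapsto(r^{-1}a,rf,g)(x_0+rx,r^2t)$. Fix $x_0$ and $r^2<T$, and perform this rescaling. We call $G$ the rescaled field $\bar B$, and $F$ the parallel flow in \eqref{close}.

We have $\|a(\sigma)\|_{L^\infty}\le\sigma^{1/2}\mu$. Hence \eqref{lions} gives
\begin{equation}\label{step1}
\|e^{-|x|/2}\nabla a\|_{L^2(\R^3\times(\sigma,1))}\le C_\sigma(\mu+\Sigma).
\end{equation}
Let $a'$ solve $\cL_Fa'=0$ with $a'(\sigma)=a(\sigma)$. By Lemma \ref{l:uniform},
$$\|a'\|_{L^2(Q')}\le C\sigma^{1/2}\mu.$$
The difference $a-a'$ vanishes at time $\sigma$ and satisfies
$$\cL_F(a-a')=f+\div g-\div\bigl((G-F)\otimes\curl a+\curl a\otimes(G-F)\bigr).$$
We apply \eqref{lions} with $\psi=-|x|$, and we use \eqref{close} and \eqref{step1}. This yields
$$\|a-a'\|_{L^2(Q')}\le C_\sigma(\delta\mu+\Sigma).$$
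By \eqref{int1}, we conclude that
\begin{equation}\label{step2}
\|a\|_{L^\infty(Q)}+\|\nabla a\|_{L^6(Q)}\le(C\sigma^{1/2}+C_\sigma\delta)\mu+C_\sigma\Sigma.
\end{equation}
Choose first $\sigma$ and then $\delta$ so that $C\sigma^{1/2}+C_\sigma\delta\le1/2$. The supremum of $\|a\|_{L^\infty(Q)}$ over $x_0$ and $r$ is at least $\mu/\sqrt2$, and $\mu$ is finite. Thus $\mu\lesssim\Sigma$, and (a) follows from \eqref{step2}. If $g=0$, then \eqref{int2} also gives $\|a\|_{E_T}\lesssim\Sigma$.

It remains to prove existence in (b). For $0<\tau<T'<T$, solve the equation on $(\tau,T')$ with $a(\tau)=0$, and extend $a$ by zero for $t<\tau$. By \eqref{lions}, rescaled and used with all translates of $\psi=-|x|$, the solution is uniformly locally square integrable. By \eqref{int1}, it satisfies the assumptions of (a) on $(0,T')$, with source term $f\mathbf 1_{t>\tau}$. It is therefore bounded in $E_{T'}$ independently of $\tau$ and $T'$. A weak limit as $\tau\to0$ and $T'\to T$ is the required solution.
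\end{proof}

\subsection{Estimates of the bilinear terms}

Let
$$\cC(v,w)(t):=\int_0^te^{(t-s)\Delta}\curl(v\times w)\,ds,\qquad
\cH(v,w)(t):=-\int_0^te^{(t-s)\Delta}\curl\div(v\otimes w)\,ds.$$
The estimates of Koch and Tataru \cite{KT} state that, uniformly in $T\in(0,\infty]$,
\begin{equation}\label{KT}
\|e^{\nu t\Delta}u_0\|_{X_T}\lesssim\|u_0\|_{\BMO_{\sqrt T}},\qquad
\|\cN(v,w)\|_{X_T}+\|\cC(v,w)\|_{X_T}\lesssim\|v\|_{X_T}\|w\|_{X_T}.
\end{equation}
They apply to $\cC$ because $\curl(v\times w)$ is divergence-free and is the divergence of a bilinear expression. We shall also use the elementary bound
\begin{equation}\label{trivial}
\|v\|_{X_T}\lesssim\|t^{\frac12}v\|_{L^\infty}+\|v\|_{L^2(0,T;L^\infty)}\lesssim T^{\frac12}\|v\|_{L^\infty}.
\end{equation}
The next lemma will serve for uniqueness.

\begin{lemma}\label{l:lorentz}
Let $0<\tau\le t<T$. If $w$ vanishes for times less than $t-\tau$, then
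$$\|\cN(v,w)(t)\|_{L^\infty}+\|\cN(w,v)(t)\|_{L^\infty}\lesssim\tau^{\frac1{12}}t^{\frac5{12}}\|v\|_{L^\infty}\|w\|_{Z_T}.$$
\end{lemma}

\begin{proof}
The kernel of $e^{\nu(t-s)\Delta}\mathbb P\div$ is bounded by $C(\sqrt{t-s}+|x-y|)^{-4}$, see \cite{KT}. For $j\in\Z^3$, consider the product of the cube of side $\sqrt\tau$ centered at $x+\sqrt\tau j$ with the interval $(t-\tau,t)$. On this set, the $L^{6/5}$ norm of the kernel is at most $C\tau^{1/12}(1+|j|)^{-4}$; the singularity is integrable because $24/5<5$. On the same set, the $L^6$ norm of $w$ is at most $t^{5/12}\|w\|_{Z_T}$. We apply H\"older's inequality and sum over $j$.
\end{proof}

For large times, the Hall term is of lower order.

\begin{lemma}\label{l:hall}
Writing $X=X_T$ and $W=W_T$, we have, uniformly in $T$,
$$\|\mathbf 1_{t>1}\cH(v,w)\|_X\lesssim\Lambda:=\|v\|_X\|w\|_X+\bigl(\|v\|_X\|w\|_X\bigr)^{\frac12}\bigl(\|v\|_X\|w\|_W+\|v\|_W\|w\|_X\bigr)^{\frac12}.$$
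\end{lemma}

\begin{proof}
For $s<t/2$, the kernel of $\nabla^2e^{(t-s)\Delta}$ is bounded by $Ct^{-5/2}e^{-|x-y|^2/(8t)}$. The integral of $|v||w|$ over any set $D(z,\sqrt t)\times(0,t)$ is at most $t^{3/2}\|v\|_X\|w\|_X$. Hence these values of $s$ contribute at most $Ct^{-1}\Lambda$ to $\|\cH(v,w)(t)\|_{L^\infty}$.

For $s>t/2$, we interpolate between
$$\|v\otimes w\|_{L^\infty}\le s^{-1}\|v\|_X\|w\|_X\quad\text{and}\quad
\|v\otimes w\|_{\dot C^{1/6}}\le s^{-\frac7{12}}\bigl(\|v\|_X\|w\|_W+\|v\|_W\|w\|_X\bigr).$$
This gives $\|(v\otimes w)(s)\|_{\dot C^{1/12}}\lesssim s^{-19/24}\Lambda$. The operator $\nabla^2e^{(t-s)\Delta}$ maps $\dot C^{1/12}$ to $L^\infty$ with norm at most $C(t-s)^{-23/24}$. The corresponding contribution is thus at most $Ct^{-3/4}\Lambda$.

Altogether, $\|\cH(v,w)(t)\|_{L^\infty}\lesssim t^{-3/4}\Lambda$ for $t>1$. The first inequality of \eqref{trivial} completes the proof.
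\end{proof}

\section{The proof of existence and uniqueness}\label{s:proof}

The constants are chosen in the following order. The number $\kappa$ is fixed in Step 4. We then take a small $\eta>0$, and finally $\eps\le\min(\eps_1,\eta^2)$ so small that Lemma \ref{l:compact} gives
\begin{equation}\label{residual}
\|t^{\frac12}\Gamma\|_{L^\infty(\R^3\times(0,T))}\le\eta,\qquad T=\eps^2R^2.
\end{equation}
The implicit constants do not depend on $\kappa$, $\eta$ or $\eps$.

\subsection*{Step 1. The magnetic field for a given velocity}
Let $R\in(0,\infty]$, $[B_0]_R\le\eps$ and $\|u\|_{X_T}\le\eta$. For bounded $B$, the field $A$ in \eqref{mildB} is the only solution of
$$\partial_tA-\Delta A=u\times B-\div(B\otimes B)$$
such that $t^{-1/2}A$ is bounded. We look for it in the form $A=\bar A+a$ with $a\in E_T$. Then $B=\bar B+h$ with $h=\curl a$, and the equation becomes
\begin{equation}\label{eqa}
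\cL_{\bar B}a=-\Gamma-h\cdot\nabla h+u\times(\bar B+h).
\end{equation}
From the definition of the norms,
$$\|t^{\frac12}\curl a\cdot\nabla\curl a'\|_{Z_T}\lesssim\|a\|_{E_T}\|a'\|_{E_T},\qquad
\|t^{\frac12}u\times v\|_{Z_T}\lesssim\|u\|_{X_T}\|v\|_{L^\infty}.$$
By Proposition \ref{p:linear}(b) and \eqref{residual}, equation \eqref{eqa} is a fixed point problem for a contraction on a ball of radius $C\eta$ in $E_T$, provided that $\eta$ is small. We obtain a solution $B=\cB[u]$ of \eqref{mildB}. The same estimates show that, if also $\|u'\|_{X_T}\le\eta$,
\begin{equation}\label{Bu}
\|\cB[u]-\bar B\|_{W_T}\lesssim\|t^{\frac12}\Gamma\|_{L^\infty}+\|u\|_{X_T}\lesssim\eta,\qquad
\|\cB[u]-\cB[u']\|_{W_T}\lesssim\|u-u'\|_{X_T}.
\end{equation}
In particular $\|\cB[u]\|_{W_T}\lesssim1$, and \eqref{bound} holds if $\eta$ is small. The field $\cB[0]$ is the solution of \eqref{emhd} announced in Theorem \ref{th:emhd}.

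\subsection*{Step 2. Local existence}
To solve \eqref{hall}, we need a fixed point of
$$\Phi(u):=e^{\nu t\Delta}u_0+\cN(u,u)-\cN(\cB[u],\cB[u])$$
in the ball $\|u\|_{X_T}\le\eta$. Assume \eqref{hyploc} with $R\le1$, so that $T\le\eps^2$. By \eqref{KT}, \eqref{trivial} and \eqref{Bu},
$$\|\Phi(u)\|_{X_T}\lesssim\eps+\eta^2+T\lesssim\eta^2,\qquad
\|\Phi(u)-\Phi(u')\|_{X_T}\lesssim(\eta+T)\|u-u'\|_{X_T}.$$
Thus $\Phi$ is a contraction of the ball.

\subsection*{Step 3. Global existence}
Assume \eqref{hypglob}, and take $R=T=\infty$. Let $\|u\|_{X_\infty}\le\eta$, $B:=\cB[u]$ and $y(t):=\|B\|_{X_t}$. The function $y$ is finite and continuous on $(0,\infty)$, because $B$ is bounded and, by \eqref{int2}, continuous from $(0,\infty)$ to $L^\infty$.

Lemma \ref{l:approx} gives $|\bar B|\lesssim\min(1,\eps t^{-1/2})\le\eps^{1/2}t^{-1/4}$. Together with \eqref{trivial} and \eqref{Bu}, this shows that $y(1)\lesssim\eta$. For times larger than $1$ we use the formula
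\begin{equation}\label{duhB}
B=e^{t\Delta}B_0+\cC(u,B)+\cH(B,B).
\end{equation}
Since $\|\mathbf 1_{t<1}B\|_{X_\infty}\lesssim y(1)$, inequality \eqref{KT} and Lemma \ref{l:hall} imply that
$$y(t)\le C\bigl(\eta+\eta\,y(t)+y(t)^{3/2}+y(t)^2\bigr),\qquad t\ge1.$$
For small $\eta$, a continuity argument gives $\|B\|_{X_\infty}\lesssim\eta$.

Next, let $d:=\cB[u]-\cB[u']$, which we now know to be in $X_\infty$. By \eqref{Bu} and \eqref{trivial}, we have $\|d\|_{X_1}+\|d\|_{W_\infty}\lesssim\|u-u'\|_{X_\infty}$. Taking differences in \eqref{duhB} and using the same estimates, we find that
$$\|d\|_{X_\infty}\lesssim\|u-u'\|_{X_\infty}+\eta^{\frac12}\bigl(\|d\|_{X_\infty}+\|d\|_{W_\infty}\bigr).$$
Hence $\|d\|_{X_\infty}\lesssim\|u-u'\|_{X_\infty}$. Now \eqref{KT} yields
$$\|\Phi(u)\|_{X_\infty}\lesssim\eta^2,\qquad\|\Phi(u)-\Phi(u')\|_{X_\infty}\lesssim\eta\|u-u'\|_{X_\infty},$$
and $\Phi$ is again a contraction.

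\subsection*{Step 4. Uniqueness}
Let $(u,B)$ and $(u',B')$ be two solutions with the same data that satisfy \eqref{class}. Their potentials $A$ and $A'$ are $O(t^{1/2})$. They solve heat equations with source terms $f+\div g$, where $t^{1/2}f$ and $g$ are bounded. Hence their gradients are locally square integrable, and they belong to $Z_{T'}$ by \eqref{int1} with $G=0$.

Put $a:=A-A'$ and $d:=\curl a=B-B'$. Then
$$\cL_{\bar B}a=(u-u')\times B+u'\times d-\div\bigl((B-\bar B)\otimes d+d\otimes(B'-\bar B)\bigr).$$
For $t<T'$, Proposition \ref{p:linear}(a), \eqref{mildu} and \eqref{KT} give
\begin{align*}
\|d\|_{Z_t}&\lesssim\|u-u'\|_{X_t}+\kappa\|d\|_{Z_t},\\
\|u-u'\|_{X_t}&\lesssim\kappa\|u-u'\|_{X_t}+\|\cN(d,B)+\cN(B',d)\|_{X_t}.
\end{align*}
We fix $\kappa$ so small that the terms containing it can be absorbed. For \eqref{emhd}, the first inequality already shows that $d=0$.

For \eqref{hall}, let $t_0\ge0$ be the largest time up to which the two solutions agree, and suppose that $t_0<T'$. With $t=t_0+\tau$, Lemma \ref{l:lorentz} and \eqref{trivial} yield
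$$\|d\|_{Z_t}\lesssim\|u-u'\|_{X_t}\lesssim\tau^{\frac1{12}}t^{\frac{11}{12}}\|d\|_{Z_t}.$$
For small $\tau$ both differences vanish, which contradicts the choice of $t_0$.

\subsection*{Step 5. Smoothness and dependence on the data}
Away from $t=0$, the field $B$ is uniformly H\"older continuous by \eqref{int2}. So is $u$, by \eqref{mildu}, since $u\otimes u-B\otimes B$ is bounded there. The potential solves
$$\partial_tA-\Delta A+B\cdot\nabla\curl A=u\times B-B\cdot\nabla e^{t\Delta}B_0,$$
which is a linear parabolic system with H\"older coefficients. We apply alternately the interior Schauder estimates \cite{Sol} to this system and the smoothing of the heat kernel to \eqref{mildu}. This bounds all derivatives of $u$ and $B$ on $\R^3\times I$, for each compact $I\subset(0,T)$, uniformly with respect to the data.

Consider now a sequence as in Theorem \ref{th:hall}(4). Any subsequence has a further subsequence that converges locally uniformly to some $(u',B')$. This limit satisfies \eqref{bound}, by Lemma \ref{l:approx}(c). Dominated convergence allows us to pass to the limit in \eqref{mildB}, in $\cN(B^n,B^n)$, and in the part of $\cN(u^n,u^n)(x,t)$ that comes from times $s>\tau$, for any $\tau\in(0,t/2)$.

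For the remaining part, let $U\in X_T$ be the small solution of $U=e^{\nu t\Delta}u_0+\cN(U,U)$. By \eqref{KT} and \eqref{trivial},
$$\|u^n-U\|_{X_\tau}\lesssim\|u_0^n-u_0\|_{\BMO_R}+\tau.$$
The contribution of the times $s<\tau$ is at most
$$C_t\Bigl(\int_0^\tau\!\!\int\frac{|U(y,s)|^2}{(1+|x-y|)^4}\,dy\,ds+\|u^n-U\|_{X_\tau}^2\Bigr).$$
It tends to $0$ when $n\to\infty$ and then $\tau\to0$. Hence $(u',B')$ is a solution with data $(u_0,B_0)$, and Step 4 identifies it. The argument also applies to \eqref{emhd}. This proves Theorem \ref{th:hall} and the first part of Theorem \ref{th:emhd}.

\subsection*{Step 6. Stability of parallel flows}
For the datum $b$, the pair $(\bar B,\Gamma)$ is equal to $(F,0)$. For the datum $B_0$, Lemma \ref{l:approx}(b) therefore gives
$$\|\bar B-F\|_{L^\infty}+\|t^{\frac12}\Gamma\|_{L^\infty}\lesssim\|B_0-b\|_{L^\infty}.$$
Inequality \eqref{stab} follows from \eqref{Bu} with $u=0$.

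For the last assertion of Theorem \ref{th:emhd}, let $x_n\in\R^3$ and $r_n\to\infty$. Along a subsequence, $B_0(x_n+r_n\,\cdot)$ and $b(x_n+r_n\,\cdot)$ converge weakly-$*$. By assumption they have the same limit, which is parallel. By \eqref{cov} and uniqueness, the solutions with these data are the rescalings of $B$ and $F$. By Step 5, they have the same limit at the point $(0,1)$. Thus $(B-F)(x_n,r_n^2)\to0$ along the subsequence. Since $x_n$ and $r_n$ were arbitrary, Theorem \ref{th:emhd} is proved.

\subsection*{Step 7. Classical solutions and continuation}
Let $(u,B)$ be a classical solution on $[0,T^*)$ whose data satisfy \eqref{hyploc}. The kernels $K_c$ have mean zero and $B_0$ is Lipschitz, so \eqref{kernel} gives $\|\bar B(t)-B_0\|_{L^\infty}=O(t^{1/2})$. Hence the left-hand side of \eqref{class} is a continuous function of $T'$ that tends to $0$ with $T'$. As long as it is at most $\kappa$, the solution is the one of Theorem \ref{th:hall}, so that it is in fact at most $\kappa/2$. Therefore the two solutions agree on $(0,\min(T,T^*))$.

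Next, let $(u_0,B_0)$ be as in Corollary \ref{c:sheets}. By Proposition \ref{p:examples}, the mollified data satisfy \eqref{hyploc} with a common $R$, and they converge as required in Theorem \ref{th:hall}(4). This completes the justification of the Remark.

Finally, under the assumptions of Corollary \ref{c:cont}, we have $p<\infty$, and there are times $t_n\to T^*$ such that $(T^*-t_n)^{1/p}\|u(t_n)\|_{L^q}\to0$. Take $M=\|B\|_{L^\infty}$ and $R_n:=2\eps^{-1}(T^*-t_n)^{1/2}$. Since $1-3/q=2/p$, Proposition \ref{p:examples} gives
$$[B(t_n)]_{R_n}+\|u(t_n)\|_{\BMO_{R_n}}\lesssim\omega(2R_n)^{\frac12}+R_n^{2/p}\|u(t_n)\|_{L^q}\longrightarrow0.$$
For large $n$, Theorem \ref{th:hall} applies at time $t_n$ and provides a smooth solution on an interval of length $4(T^*-t_n)$. It agrees with $(u,B)$ up to $T^*$, which proves Corollary \ref{c:cont}.

\section{Appendix}

We collect here the elementary facts that were used to check \eqref{hyploc} and \eqref{hypglob}. Let $\rho\in C_c^\infty(D)$ be even and nonnegative with integral $1$. For any function $\varphi$, we write $\varphi_\ell:=\ell^{-3}\varphi(\cdot/\ell)$.

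\begin{prop}\label{p:examples}
The following statements hold.
\begin{enumerate}
\item If $b$ is parallel, then $[B_0]_\infty\lesssim\|B_0-b\|_{L^\infty}$.
\item In case (a) of Corollary \ref{c:sheets}, we have $[B_0]_R\to0$ as $R\to0$.
\item In case (b), we have $[B_0]_R\lesssim\omega(2R)^{1/2}$.
\item Let $B_0=\theta b$, where $b$ is bounded and Lipschitz, $|\theta|\le1$, and $\{\theta\neq0\}$ has measure $m\le1$. Then $[B_0]_\infty+\|B_0\|_{\BMO}\le C_b\,m^{1/4}$.
\item For $\ell\le R/2$, we have $[\rho_\ell*B_0]_{R/2}\le C_\rho[B_0]_R$.
\item For $3\le q\le\infty$, we have $\|u_0\|_{\BMO_R}\lesssim R^{1-3/q}\|u_0\|_{L^q}$. If $u_0\in L^3+L^\infty$, then $\|u_0\|_{\BMO_R}\to0$ as $R\to0$, and $\rho_\ell*u_0\to u_0$ in $\BMO_1$ as $\ell\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
For any unit vector $e$ and any bounded function $f:\R\to\R^3$, the definition of $\beta$ gives
\begin{equation}\label{L1}
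\beta\bigl(B_0(x+r\,\cdot)\bigr)\lesssim\frac1{r^3}\min\Bigl(\int_{D(x,r)}|B_0(y)-f(y\cdot e)|\,dy,\ \int_{D(x,r)}|e\times B_0|\,dy\Bigr).
\end{equation}
This implies (1).

For (2), suppose first that $D(x,r)$ does not meet $\partial\Omega$. Then $B_0$ is within $o(1)$ of a constant on this ball. If the ball contains a point $z\in\partial\Omega$, take for $e$ the normal at $z$. Let $f(y\cdot e)$ be equal, on each side of the tangent plane, to the corresponding one-sided limit of $B_0$ at $z$. Then $|B_0-f(y\cdot e)|=o(1)$ on $D(x,r)$, outside a set of measure $o(r^3)$. All these bounds are uniform in $x$ as $r\to0$.

For (3), either $|B_0|\le\omega(2r)^{1/2}$ on $D(x,r)$, and any $e$ will do, or $|B_0(z)|>\omega(2r)^{1/2}$ at some point $z$ of the ball. In the latter case, $e=B_0(z)/|B_0(z)|$ satisfies $|e\times B_0|\le\omega(2r)^{1/2}$ on the ball.

For (4), take $e$ such that $e\times b(x)=0$. The right-hand side of \eqref{L1} is then at most $C_b\min(r,mr^{-3})\le C_bm^{1/4}$. Moreover, $\|B_0\|_{\BMO}\lesssim\|B_0\|_{L^3}\le C_bm^{1/3}$.

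For (5), let $r\le R/2$ and $s:=2\max(r,\ell)\le R$. For a test function $\varphi$ as in the definition of $\|\cdot\|_*$,
$$\bigl\langle(\rho_\ell*B_0)(x+r\,\cdot),\varphi\bigr\rangle=\bigl\langle B_0(x+s\,\cdot),\chi\bigr\rangle,\qquad\chi:=\rho_{\ell/s}*\varphi_{r/s}.$$
The same identity holds for first order derivatives, with an additional factor $r/s\le1$. The function $\chi$ is supported in $D$. One of its two factors is at scale $1/2$, so $\|\nabla^2\chi\|_{L^\infty}\le C_\rho$. This proves (5).

The inequality in (6) follows from H\"older's inequality and the boundedness of $e^{t\Delta}$ on $L^q$. The first limit follows from it, because the $L^3$ part of $u_0$ can be taken arbitrarily small. The second limit is clear for $u_0\in L^3$. For $u_0\in L^\infty$, it is a consequence of the bound $|e^{t\Delta}(\rho_\ell*u_0-u_0)|\lesssim\min(1,\ell t^{-1/2})\|u_0\|_{L^\infty}$.
\end{proof}

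\end{document}
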